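\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Jacobi-type kissing polynomials: sharp existence thresholds\\ and the location of zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study monic polynomials $p_n$ orthogonal on $[-1,1]$ with respect to $(1-x)^\alpha(1+x)^\beta\ee^{\ii\omega x}$, where $\alpha,\beta>-1$. For $\alpha=\beta=0$, those of even degree are known to exist for all real $\omega$. We determine, for every degree, exactly which values of $\alpha-\beta$ guarantee existence for all real $\omega$. The condition is $|\alpha-\beta|\le2$ for even $n$, and $0<|\alpha-\beta|\le4$ for odd $n\ge3$. We also prove that for $\alpha=\beta$, even $n$ and every $\omega>0$, the zeros of $p_n$ are simple and satisfy $0<|\re z|<1$ and $\im z>0$.

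\medskip\noindent
\emph{Keywords:} orthogonal polynomials, oscillatory weights, Hankel determinants, Gaussian quadrature.
\end{abstract}

\section{Kissing polynomials of Jacobi type}

\subsection{Introduction and motivation}

Gaussian quadrature for an oscillatory integral with algebraic endpoint singularities requires polynomials orthogonal with respect to the bilinear form
\[
\langle f,g\rangle=\int_{-1}^1f(x)g(x)w_{\alpha,\beta}(x)\dd x,\qquad
w_{\alpha,\beta}(x)=(1-x)^\alpha(1+x)^\beta\ee^{\ii\omega x},
\]
where $\alpha,\beta>-1$ and $\omega\in\RR$. Let $\PP_k$ be the space of polynomials of degree at most $k$. We look for a monic polynomial $p_n=p_n^{(\alpha,\beta)}$ of degree $n$ that is orthogonal to $\PP_{n-1}$. As the weight is complex, there may be none. We say that $p_n$ \emph{exists} when the Hankel determinant
\[
D_n(\omega)=\det\big(\langle x^j,x^k\rangle\big)_{j,k=0}^{n-1},\qquad D_0=1,
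\]
is nonzero. This determinant is called $h_{n-1}$ in \cite{CDHI}. Lemma~\ref{lem:deg} below shows that no such polynomial can be found when it vanishes.

For $\alpha=\beta=0$, Asheim, Dea\~no, Huybrechs and Wang \cite{ADHW} conjectured that the polynomials of even degree exist for every real $\omega$. This was established by Celsus, Dea\~no, Huybrechs and Iserles \cite[Theorem 4.3]{CDHI}, who also showed that their zeros are simple and avoid the imaginary axis. Each polynomial of odd degree fails to exist at infinitely many frequencies, the \emph{kissing points}.

For other exponents, the results known to us concern either special frequencies or large degree. Milovanovi\'c, Cvetkovi\'c and Marjanovi\'c \cite{MCM} prove existence when $\alpha=\beta$ is rational and $\omega$ is a zero of a certain Bessel function. Stani\'c and Cvetkovi\'c \cite{SC} obtain a similar result when $\alpha-\beta$ is a nonzero integer. The recent study of recurrence coefficients by Lyu and Zhou \cite{LZ} works under restrictions of this type. Barhoumi \cite{Bar}, extending \cite{Dea,CS}, finds the asymptotics of $p_n^{(\alpha,\beta)}$ as $n\to\infty$ with $\omega/n$ fixed. For large $\omega/n$ these hold along subsequences of degrees.

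\subsection{Existence and the location of zeros}

Throughout the paper we write $\eps=\alpha-\beta$. Our main result identifies the values of $\eps$ for which there are no kissing points.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $\eps\in\RR$. The polynomial $p_n^{(\alpha,\beta)}$ exists for all $\omega\in\RR$ and all $\alpha,\beta>-1$ with $\alpha-\beta=\eps$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $n$ is even and $|\eps|\le2$;
\item[(ii)] $n\ge3$ is odd and $0<|\eps|\le4$;
\item[(iii)] $n=1$ and $\eps\ne0$.
\end{enumerate}
\end{theorem}

Case (iii) is a classical property of Kummer's function and is included for completeness. The existence theorem of \cite{CDHI} is the point $\alpha=\beta=0$ of case (i). Cases (i) and (ii) together show that kissing is destroyed by an arbitrarily small asymmetry of the weight:

\begin{corollary}
If $0<|\alpha-\beta|\le2$, then $p_n^{(\alpha,\beta)}$ exists for every $n$ and every real $\omega$. In particular, the three-term recurrence never breaks down.
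\end{corollary}

This covers, for instance, the Chebyshev weights of the third and fourth kinds. Our second result strengthens the information on zeros in \cite{CDHI}, already for $\alpha=\beta=0$.

\begin{theorem}\label{thm:zeros}
Let $\alpha=\beta>-1$, let $n\ge2$ be even and let $\omega>0$. Then the zeros of $p_n$ are simple and lie in
\[
\{z:\ 0<|\re z|<1,\ \im z>0\}.
\]
\end{theorem}

We make no claim about the location of the zeros when $\alpha\ne\beta$. Nor do we describe all the pairs $(\alpha,\beta)$ that have kissing points when $\eps$ is outside the ranges of Theorem~\ref{thm:main}.

A few elementary identities are used throughout. Complex conjugation and the substitution $x\mapsto-x$ give
\begin{equation}\label{eq:sym}
\overline{D_n^{(\alpha,\beta)}(\omega)}=D_n^{(\alpha,\beta)}(-\omega)=D_n^{(\beta,\alpha)}(\omega).
\end{equation}
Since $D_n(0)>0$, \emph{we assume from now on that $\omega>0$}. Let $\Sigma(P)$ be the sum of the zeros of a polynomial $P$, and let a dot denote $\partial/\partial\omega$. If $D_n\neq0$, the determinantal formula for $p_n$ yields
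\begin{equation}\label{eq:basic}
\Sigma(p_n)=-\ii\frac{\dot D_n}{D_n},\qquad
\langle p_n,x^n\rangle=\frac{D_{n+1}}{D_n},\qquad
\langle p_n,x^{n+1}\rangle=-\ii\frac{\dot D_{n+1}}{D_n}.
\end{equation}

The plan is as follows. In Section~\ref{sec:ode} we show that a zero of $D_n$ produces a polynomial eigenfunction of a differential operator, and we locate the eigenvalue. Section~\ref{sec:fourier} settles the case $|\eps|<1$ by Fourier analysis and determines the sign of $\re\Sigma(p_n)$ for odd $n$. Section~\ref{sec:exist} contains the proof of existence in the full range: from a zero of $D_n$ we construct orthogonal polynomials with shifted exponents which violate this sign rule. Theorem~\ref{thm:zeros} is proved in Section~\ref{sec:zeros}. Finally, in Section~\ref{sec:roots} we find real roots of $D_n$ for all the remaining values of $\eps$.

\section{Differential equations at a root of the Hankel determinant}\label{sec:ode}

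For $k\ge0$ define
\begin{align*}
L_kf&=w_{\alpha,\beta}^{-1}\big[(1-x^2)w_{\alpha,\beta}f'\big]'+\ii\omega kxf\\
&=(1-x^2)(f''+\ii\omega f')-[\eps+(\alpha+\beta+2)x]f'+\ii\omega kxf .
\end{align*}
Integration by parts shows that $\langle L_kf,g\rangle=\langle f,L_kg\rangle$ for entire $f$ and $g$. Moreover,
\begin{equation}\label{eq:Lx}
L_kx^l=\ii\omega(k-l)x^{l+1}+\text{terms of lower degree},
\end{equation}
so $L_k$ preserves $\PP_k$.

The connection between degenerate orthogonality and polynomial solutions of such equations is known; see Bertola, Chavez-Heredia and Grava \cite{BCG}. We need it together with bounds on the eigenvalue.

\begin{lemma}\label{lem:deg}
Suppose that $D_n(\omega)=0$, and let $m=n-1$. There is a monic polynomial $q$ of degree $m$, orthogonal to $\PP_m$, such that
\begin{equation}\label{eq:eig}
L_mq=-\lambda q,\qquad \lambda=m(m+\alpha+\beta+1)+\ii\omega\Sigma(q).
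\end{equation}
Furthermore:
\begin{enumerate}
\item[(i)] no polynomial of degree exactly $n$ is orthogonal to $\PP_{n-1}$;
\item[(ii)] $\re\lambda\ge0$;
\item[(iii)] if $\eps>0$, then $-\eps<\re\Sigma(q)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements of $\PP_m$ orthogonal to $\PP_m$ form a nonzero $L_m$-invariant space, which contains an eigenvector $q$. By \eqref{eq:Lx} its degree is exactly $m$. The coefficient of $x^m$ gives the formula for $\lambda$.

(i) We have $\langle q,(L_m+\lambda)x^l\rangle=0$ for all $l$. If $\langle q,x^n\rangle$ were zero, then \eqref{eq:Lx} and induction would give $\langle q,x^l\rangle=0$ for all $l$, which is impossible. Hence $\langle q,P\rangle\ne0$ whenever $\deg P=n$.

(ii) Write $q=\sum_{k=0}^m\binom mk a_k(1+x)^k(1-x)^{m-k}$. With $l=m-k$, equation \eqref{eq:eig} becomes
\[
-\lambda a_k=l(k+1+\beta)(a_{k+1}-a_k)+k(l+1+\alpha)(a_{k-1}-a_k)+\ii\omega(k-l)a_k .
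\]
Choose $k$ with $|a_k|$ maximal, divide by $a_k$ and take real parts.

(iii) The function $G(t)=\int_{-1}^1q(x)(1-x)^\alpha(1+x)^\beta\ee^{\ii tx}\dd x$ is entire, is not identically zero, and vanishes to order $n$ at $t=\omega$. The identity $\langle q,(L_m+\lambda)\ee^{\ii(t-\omega)x}\rangle=0$ reads
\[
t(t-\omega)(G''+G)+[(\alpha+\beta+2)(t-\omega)-m\omega]G'+[\ii\eps(t-\omega)-\lambda]G=0 .
\]
On $(0,\omega)$ put $\varrho=t^{\alpha+\beta+2+m}(\omega-t)^{-m}$. Then
\[
(\varrho G')'+\varrho G+\frac{\lambda+\ii\eps(\omega-t)}{t(\omega-t)}\,\varrho G=0 .
\]
Multiply by $\overline G$, integrate and take imaginary parts. The boundary terms vanish, and we obtain the convergent integral
\[
\int_0^\omega\frac{\varrho|G|^2}{t(\omega-t)}\,\big[\im\lambda+\eps(\omega-t)\big]\dd t=0 .
\]
Thus $-\eps\omega<\im\lambda<0$. Finally, $\im\lambda=\omega\re\Sigma(q)$.
\end{proof}

\section{Fourier transforms and nearly symmetric weights}\label{sec:fourier}

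The argument of this section is modelled on the classical proof that Toeplitz matrices with a sectorial symbol are invertible \cite{BS}. It is also related to the vanishing lemmas used to exclude poles of Painlev\'e V functions, as in \cite{CK}.

For $0\neq P\in\PP_d$ let
\[
G(t)=\int_{-1}^1P(x)(1-x)^\alpha(1+x)^\beta\ee^{\ii tx}\dd x .
\]
Then $P$ is orthogonal to $\PP_{k-1}$ if and only if $G$ has a zero of order at least $k$ at $\omega$. The function $G$ is a linear combination of Kummer functions multiplied by $\ee^{-\ii t}$. Their asymptotics \cite[(13.7.2)]{DLMF} show that, as $t\to\infty$ in $\mathbb C$, we can write $G(t)=\ee^{-\ii t}g_-(t)+\ee^{\ii t}g_+(t)$ with
\begin{equation}\label{eq:Gasy}
|t|^{\beta+1}|g_-(t)|\to2^\alpha\Gamma(\beta+1)|P(-1)|,\qquad
|t|^{\alpha+1}|g_+(t)|\to2^\beta\Gamma(\alpha+1)|P(1)| .
\end{equation}

\begin{lemma}\label{lem:sector}
Let $|\eps|<1$, and let $\Pi$ be a polynomial of degree $d+1$ such that $G/\Pi$ is entire. With $a=\alpha+\beta+d+1>-1$,
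\begin{equation}\label{eq:sector}
\int_0^\infty t^a\,\Pi\,|G/\Pi|^2\dd t+\ee^{\ii\pi(d+1-\eps)}\int_{-\infty}^0|t|^a\,\Pi\,|G/\Pi|^2\dd t=0 .
\end{equation}
\end{lemma}

\begin{proof}
First take $P=(1-x)^{d-k}(1+x)^k$, and put $A=\alpha+d-k$ and $B=\beta+k$. Using principal branches, define for $t\neq0$
\begin{align*}
F_+(t)&=\ii\ee^{-\ii\pi A/2}\ee^{\ii t}\int_0^\infty y^A(2t+\ii y)^B\ee^{-y}\dd y,&&\im t\ge0,\\
F_-(t)&=\ii\ee^{\ii\pi B/2}\ee^{-\ii t}\int_0^\infty y^B(2t-\ii y)^A\ee^{-y}\dd y,&&\im t\le0 .
\end{align*}
For $t>0$, deforming $[-1,1]$ into the two rays $x=\pm1+\ii y/t$ gives $t^aG=F_--F_+$. For $t<0$ we have
\[
G(t)=\overline{G(-t)},\qquad \overline{F_\pm(-t)}=-\ee^{\ii\pi(A-B)}F_\pm(t).
\]
Since $A-B=\eps+d-2k$, it follows that
\begin{equation}\label{eq:split}
F_-(t)-F_+(t)=\begin{cases}t^aG(t),&t>0,\\ \ee^{\ii\pi(d+1-\eps)}|t|^aG(t),&t<0.\end{cases}
\end{equation}
The factors on the right do not depend on $k$. By linearity, every $P\in\PP_d$ therefore has a decomposition \eqref{eq:split}.

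Each $F_\pm$ is analytic in its open half-plane and continuous up to $\RR\setminus\{0\}$. There $|2t\pm\ii y|\ge2|t|$, so $F_\pm=\OO(|t|^{\min(\alpha,\beta,0)})$ at the origin and $F_\pm=\OO(|t|^{\max(\alpha,\beta)+d}\ee^{-|\im t|})$ at infinity. By \eqref{eq:Gasy}, the entire function $K(t)=\overline{(G/\Pi)(\bar t)}$ is $\OO(|t|^{-\min(\alpha,\beta)-d-2}\ee^{|\im t|})$. Hence $F_\pm K=\OO(|t|^{|\eps|-2})$ in the respective half-planes, and Cauchy's theorem gives $\int_\RR F_\pm K\dd t=0$. On the real line $GK=\Pi|G/\Pi|^2$, so \eqref{eq:sector} follows from \eqref{eq:split}.
\end{proof}

\begin{proposition}\label{prop:sign}
\begin{enumerate}
\item[(i)] If $n$ is even and $|\eps|<1$, then $D_n\neq0$.
\item[(ii)] If $n$ is odd and $0<|\eps|<1$, then $D_n\ne0$ and $\eps\re\Sigma(p_n)<0$.
\item[(iii)] If $n$ is odd and $D_n\ne0$, then $\re\Sigma(p_n)\le0$ for $0\le\eps\le1$, and $\re\Sigma(p_n)\ge0$ for $-1\le\eps\le0$.
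\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $D_n=0$, apply Lemma~\ref{lem:sector} with $P=q$, $d=n-1$ and $\Pi=(t-\omega)^n$. Both integrals are positive and $\ee^{-\ii\pi\eps}\ne-1$, a contradiction.

(ii) By \eqref{eq:sym} and \eqref{eq:basic} we may assume $0<\eps<1$. Let $d=n-1$. Then $P=p_d$ exists by (i), and $H=G/(t-\omega)^d$ is entire.

Suppose that $H(t_0)=0$, and apply Lemma~\ref{lem:sector} with $\Pi=(t-\omega)^d(t-t_0)$. The density $|t|^a(t-\omega)^d|G/\Pi|^2$ is nonnegative because $d$ is even. Let $M_\pm>0$ be its masses on the two half-lines, and $\tau_-<0<\tau_+$ the corresponding centres of mass. Then \eqref{eq:sector} says
\[
M_+(\tau_+-t_0)+\ee^{-\ii\pi\eps}M_-(t_0-\tau_-)=0,\qquad\text{that is,}\qquad
\frac{t_0-\tau_+}{t_0-\tau_-}=\ee^{-\ii\pi\eps}\frac{M_-}{M_+}.
\]
The M\"obius map on the left preserves the lower half-plane, so $\im t_0<0$. In particular $H(\omega)\ne0$, and \eqref{eq:basic} gives
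\[
D_n\ne0,\qquad \frac{H'(\omega)}{H(\omega)}=\frac{\dot D_n}{nD_n}=\frac{\ii}{n}\Sigma(p_n).
\]

It remains to show that $\im(H'/H)<0$ on $\RR$. First, $P(-1)\ne0$. Otherwise $P/(1+x)\in\PP_{d-1}$ would be orthogonal to $\PP_{d-1}$ for the weight $w_{\alpha,\beta+1}$, contrary to (i). Now $\Theta(t)=\overline{H(\bar t)}/H(t)$ is analytic in the closed upper half-plane and unimodular on $\RR$. Since $\alpha>\beta$, \eqref{eq:Gasy} shows that it is bounded and that $\Theta(\ii y)\to0$ as $y\to+\infty$. Hence $|\Theta|<1$ for $\im t>0$, by the maximum principle for bounded analytic functions. Hopf's boundary lemma then gives
\[
2\im\frac{H'(t)}{H(t)}=\frac{\partial}{\partial y}\log|\Theta(t+\ii y)|\Big|_{y=0}<0,\qquad t\in\RR .
\]

(iii) This follows from (ii) by continuity in $\alpha$.
\end{proof}

\section{Existence of the polynomials}\label{sec:exist}

In this section we prove the `if' part of Theorem~\ref{thm:main}. By \eqref{eq:sym} we may take $\eps\ge0$. The range $\eps<1$ is covered by Proposition~\ref{prop:sign}. If $n=1$, then $q=1$ and $\Sigma(q)=0$, which contradicts Lemma~\ref{lem:deg}(iii) for every $\eps>0$.

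We therefore suppose that $n\ge2$, $\eps\ge1$ (so $\alpha>0$) and $D_n(\omega)=0$. With $m$, $q$ and $\lambda$ as in Lemma~\ref{lem:deg}, put
\[
b=\beta+1,\quad B=b(b+n),\quad \kappa=\eps-2,\quad \phi=1+\re\Sigma(q),\quad
c=b+\frac m2-\frac{\lambda+b\alpha}{2\ii\omega}=\xi+\ii\eta .
\]
Note that $\alpha=b+\kappa+1$. Lemma~\ref{lem:deg} gives
\begin{equation}\label{eq:bounds}
1-\eps<\phi<1,\qquad \xi=b+\frac{n-\phi}2>0,\qquad \eta\ge\frac{b\alpha}{2\omega}>0 .
\end{equation}

\subsection{Polynomials with shifted exponents}

At a root of $D_n$, several orthogonal polynomials with a smaller difference of exponents can be written in terms of $q$.

\begin{lemma}\label{lem:shift}
Under these assumptions the following polynomials exist, the last one provided that $\eps>2$, and
\begin{align}
\re\Sigma\big(p_n^{(\alpha-1,\beta)}\big)&=\phi,\label{eq:s1}\\
\re\Sigma\big(p_n^{(\alpha-1,\beta+1)}\big)&=\phi,\label{eq:s2}\\
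\re\Sigma\big(p_{n-1}^{(\alpha,\beta+2)}\big)&=\phi-1-\frac{n-\phi}{b},\label{eq:s3}\\
\re\Sigma\big(p_n^{(\alpha-1,\beta+2)}\big)&=\phi-\frac{B\eta}{\omega|c|^2},\label{eq:s4}\\
\re\Sigma\big(p_n^{(\alpha-2,\beta+2)}\big)&=\phi+2\re\frac{(c-b)(c-b-n)}{B+\kappa c}.\label{eq:s5}
\end{align}
\end{lemma}

\begin{proof}
In each case we exhibit a polynomial of the exact degree with the required orthogonality. The relevant determinant is then nonzero by Lemma~\ref{lem:deg}(i). For \eqref{eq:s1} the polynomial is $(1-x)q$.

Write $\zeta=\ii\omega$, $u=1+x$, $\vartheta=u\,\mathrm d/\mathrm dx$ and $M_k(g)=\int_{-1}^1u^kg\dd x$. The function $f=qw_{\alpha,\beta}$ satisfies $M_k(f)=0$ for $k<n$. If $ug$ vanishes at both endpoints, then $M_k(\vartheta g)=-(k+1)M_k(g)$. Also,
\begin{equation}\label{eq:theta}
(\vartheta-\beta)(Pw_{\alpha,\beta})=\big[(1-x)(P'+\zeta P)-\alpha P\big]w_{\alpha-1,\beta+1}.
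\end{equation}

\emph{Proof of \eqref{eq:s2}.} By \eqref{eq:theta}, the polynomial
\[
r=(1-x)(q'+\zeta q)-\alpha q
\]
is orthogonal to $\PP_{n-1}$ for $w_{\alpha-1,\beta+1}$. It has degree $n$, leading coefficient $-\zeta$, and
\[
S:=\Sigma(r)=1+\Sigma(q)-\frac{m+\alpha}{\zeta}.
\]
This proves \eqref{eq:s2}. We record two consequences of \eqref{eq:eig}. At $x=-1$ that equation reads $2bq'(-1)=(\zeta m-\lambda)q(-1)$. Together with the formula for $\lambda$, this gives
\begin{equation}\label{eq:two}
r(-1)=\frac{2\zeta c}{b}\,q(-1),\qquad S+\frac{(b+n)(m+\alpha)}{\zeta}=n+2b-2c .
\end{equation}

\emph{Proof of \eqref{eq:s3}.} By \eqref{eq:two}, $P=(r-2\zeta cq/b)/u$ is a polynomial of degree $n-1$, and $\Sigma(P)=S+1-2c/b$. Moreover,
\[
Pw_{\alpha,\beta+2}=(1-x)(\vartheta-\beta)f-\frac{2\zeta c}{b}\,uf,
\]
whose moments $M_k$ vanish for $k<n-1$. Taking real parts gives \eqref{eq:s3}.

\emph{Proof of \eqref{eq:s4}.} By \eqref{eq:two},
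\[
\rho=\frac1u\Big[(b+n)(x-1)q+\frac{B}{\zeta c}\,r\Big]
\]
is a polynomial. With $h=b+n-B/c$, its first two terms are
\begin{equation}\label{eq:rho}
\rho=hx^{n-1}-\Big[h(S+1)+\frac{(b+n)(m+\alpha)}\zeta\Big]x^{n-2}+\cdots .
\end{equation}
The polynomial $s=r-\rho$ has degree $n$ and satisfies
\[
sw_{\alpha-1,\beta+2}=u(\vartheta+n+1)f-\frac{B}{\zeta c}(\vartheta-\beta)f .
\]
Since $M_k\big(u(\vartheta+n+1)f\big)=(n-1-k)M_{k+1}(f)$, all moments with $k<n$ vanish. Finally $\Sigma(s)=S-h/\zeta$, which gives \eqref{eq:s4}.

\emph{Proof of \eqref{eq:s5}.} Now $\alpha>1$. Let $v=(1-x)(r'+\zeta\rho)-(\alpha-1)r$. By \eqref{eq:theta},
\[
vw_{\alpha-2,\beta+2}=(\vartheta-\beta-1)(rw_{\alpha-1,\beta+1})-\zeta sw_{\alpha-1,\beta+2},
\]
whose moments vanish for $k<n$. Using \eqref{eq:rho} and $\alpha-1+n-h=\kappa+B/c$, we find
\[
\frac v\zeta=\Big(\kappa+\frac Bc\Big)x^n-\Big[\Big(\kappa+\frac Bc-1\Big)S-2h+n-\frac{(b+n)(m+\alpha)}\zeta\Big]x^{n-1}+\cdots .
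\]
The leading coefficient is nonzero because $\eta>0$. By \eqref{eq:two},
\[
\Sigma(v)=S-\frac{2(b-c+h)}{\kappa+B/c}=S+\frac{2(c-b)(c-b-n)}{B+\kappa c}.\qedhere
\]
\end{proof}

\subsection{Polynomials of even degree}

Let $n$ be even and $1\le\eps\le2$. The polynomial in \eqref{eq:s3} has odd degree, and its exponents differ by $\eps-2\in[-1,0]$. By Proposition~\ref{prop:sign}(iii), the right-hand side of \eqref{eq:s3} is nonnegative. But it is negative, since $\phi<1$. This contradiction proves existence in case (i) of Theorem~\ref{thm:main}.

\subsection{Polynomials of odd degree}

Let $n\ge3$ be odd. We apply Proposition~\ref{prop:sign} to \eqref{eq:s1}, \eqref{eq:s2}, \eqref{eq:s4} and \eqref{eq:s5}, where the exponents differ by $\eps-1$, $\eps-2$, $\eps-3$ and $\eps-4$ respectively.

\smallskip
\emph{The case $1\le\eps<2$.} From \eqref{eq:s1} we get $\phi\le0$. However $\phi>0$, by \eqref{eq:bounds} if $\eps=1$, and by \eqref{eq:s2} and Proposition~\ref{prop:sign}(ii) if $1<\eps<2$.

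\smallskip
\emph{The case $2\le\eps\le3$.} From \eqref{eq:s2} we get $\phi\le0$, whereas \eqref{eq:s4} gives $\phi\ge B\eta/(\omega|c|^2)>0$.

\smallskip
\emph{The case $3<\eps\le4$.} Here $1<\kappa\le2$ and $-3<\phi<1$. The right-hand side of \eqref{eq:s5} is nonnegative. Put $E=B+\kappa\xi>0$, and observe that
\[
(c-b)(c-b-n)=(\ii\eta-\phi/2)^2-n^2/4 .
\]
Multiplying \eqref{eq:s5} by $|B+\kappa c|^2=E^2+\kappa^2\eta^2$, we obtain
\begin{equation}\label{eq:ineq}
\phi E^2-\phi\kappa(2-\kappa)\eta^2\ \ge\ E\Big(\frac{n^2-\phi^2}2+2\eta^2\Big).
\end{equation}
If $\phi\le0$, the left-hand side is at most $3\eta^2$. The right-hand side exceeds $3\eta^2$, because $n^2>\phi^2$ and $2E>2\xi>n$. Hence $0<\phi<1$.

Now write $E=E_0-\kappa\phi/2$, where $E_0=(\alpha-1)(b+n)-\kappa n/2$. Discarding the second term in \eqref{eq:ineq} and dividing by $E$ gives
\begin{equation}\label{eq:lower}
\phi E_0\ \ge\ \frac{n^2}2+2\eta^2+\frac{(\kappa-1)\phi^2}2\ \ge\ 2\Big(\frac{n^2}4+\eta^2\Big).
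\end{equation}
On the other hand, the right-hand side of \eqref{eq:s4} is nonpositive, and $1/\omega\le2\eta/(b\alpha)$ by \eqref{eq:bounds}. Thus
\begin{equation}\label{eq:upper}
\phi\,(\xi^2+\eta^2)\le\frac{2(b+n)\eta^2}{\alpha}.
\end{equation}
Combining \eqref{eq:lower}, \eqref{eq:upper} and the Cauchy--Schwarz inequality,
\[
\frac{(b+n)E_0}\alpha\,\eta^2\ \ge\ \Big(\frac{n^2}4+\eta^2\Big)(\eta^2+\xi^2)\ \ge\ \Big(\frac n2+\xi\Big)^2\eta^2 .
\]
Since $n/2+\xi>b+n-\frac12$, the last expression exceeds $(b+n)(b+n-1)\eta^2$. Therefore $E_0>\alpha(b+n-1)$, that is,
\[
b+n+\frac{\kappa n}2<\alpha=b+1+\kappa .
\]
This is false for $n\ge3$. The `if' part of Theorem~\ref{thm:main} is proved. \qed

\section{Zeros of the polynomials of even degree}\label{sec:zeros}

Let $\alpha=\beta$ and let $n\ge2$ be even. By Proposition~\ref{prop:sign}(i), $p=p_n$ exists and is real analytic in $\omega\ge0$. By uniqueness, it is invariant under the involution $P^\#(z)=\overline{P(-\bar z)}$.

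We need two differential identities. For $\alpha=0$ they can be extracted from the ladder relations and differential equations in \cite{CDHI}.

\begin{lemma}
With the real number $\lambda=n(n+2\alpha+1)+\ii\omega\Sigma(p)$,
\begin{equation}\label{eq:heat}
\omega\dot p=-(L_n+\lambda)p .
\end{equation}
If $\dot p\not\equiv0$ at a given $\omega$, there are $c_0,z_*\in\ii\RR$ such that
\begin{equation}\label{eq:ladder}
(1-z^2)p'+(nz+c_0)p=-\omega(z-z_*)\dot p .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi=\langle p,x^n\rangle$. Differentiating the orthogonality conditions shows that $\langle\dot p,x^k\rangle$ is $0$ for $k<n-1$ and $-\ii\chi$ for $k=n-1$. The polynomial $\omega\dot p+(L_n+\lambda)p$ belongs to $\PP_{n-1}$. It is orthogonal to $\PP_{n-1}$, by \eqref{eq:Lx} and the symmetry of $L_n$. Since $D_n\ne0$, it is zero.

Next choose $c_0$ so that $Q=(1-x^2)p'+(nx+c_0)p+\omega x\dot p$ belongs to $\PP_{n-1}$. Integration by parts shows that $\langle(1-x^2)p',x^k\rangle$ is $0$ for $k<n-2$ and $\ii\omega\chi$ for $k=n-2$. So $Q$ is orthogonal to $\PP_{n-2}$. Such elements of $\PP_{n-1}$ form a one-dimensional space, which contains $\dot p$. Hence $Q=\omega z_*\dot p$ for some $z_*$. Applying $\#$ and adding the two identities gives $(\re c_0)p=\omega(\re z_*)\dot p$. As $\deg\dot p<n$, both real parts vanish.
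\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
\emph{No zeros on the imaginary axis.} The function $U(y,\omega)=(-1)^{n/2}p(\ii y)$ is a real monic polynomial in $y$, positive at $\omega=0$. By \eqref{eq:heat},
\[
\omega U_\omega=(1+y^2)U_{yy}+[2(\alpha+1)y-\omega(1+y^2)]U_y+(n\omega y-\lambda)U .
\]
If $U$ had a real zero, there would be a first frequency $\omega_1>0$ at which this happens, and $U\ge0$ for $\omega\le\omega_1$. This contradicts the strong maximum principle for parabolic equations \cite[Chapter 3]{PW}.

\smallskip
\emph{The zeros are simple and different from $\pm1$.} Let $z_0$ be a zero of order $k$. We know that $z_0\notin\ii\RR$. If $z_0\ne\pm1$ and $k\ge2$, then $\dot p$ vanishes there to order exactly $k-2$ by \eqref{eq:heat}, and to order at least $k-1$ by \eqref{eq:ladder}. If $z_0=\pm1$, these orders are $k-1$ (because $k(k+\alpha)\neq0$) and at least $k$. Both cases are impossible.

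The zeros $z_j$ are therefore analytic in $\omega\ge0$, and $\dot p(z_j)=-\dot z_jp'(z_j)$. Evaluating \eqref{eq:heat} and \eqref{eq:ladder} at $z_j$ gives a balance of forces of Stieltjes type:
\begin{equation}\label{eq:stieltjes}
\sum_{k\ne j}\frac2{z_j-z_k}+\frac{\alpha+1}{z_j-1}+\frac{\alpha+1}{z_j+1}+\ii\omega
=\frac{\omega\dot z_j}{1-z_j^2}=\frac1{z_j-z_*}.
\end{equation}
The last member is read as $0$ if $\dot p\equiv0$.

\smallskip
\emph{The strip.} Suppose that the zero $z_j$ of largest real part has $\re z_j=x\ge1$. Every term on the left of \eqref{eq:stieltjes} has nonnegative real part. The mirror zero $-\bar z_j$ contributes $1/x$, and the term with $z_j+1$ contributes a positive amount. So the real part of the left-hand side exceeds $1/x$. That of the right-hand side is at most $1/x$, since $z_*\in\ii\RR$. Hence $\re z_j<1$ for all $j$, and $\re z_j>-1$ by symmetry.

\smallskip
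\emph{The upper half-plane.} At $\omega=0$ we have $\dot p=-\ii\gamma p_{n-1}$, where $\gamma=D_{n+1}D_{n-1}/D_n^2>0$. Thus $\dot z_j=\ii\gamma p_{n-1}(z_j)/p'(z_j)$ has positive imaginary part, by the interlacing of the zeros of Gegenbauer polynomials. All zeros therefore lie in the upper half-plane for small $\omega>0$.

Suppose that $\omega_1>0$ is the first frequency at which some $z_j$ is real. Then $-1<z_j<1$, and $\im z_k\ge0$ for all $k$. The imaginary part of the left-hand side of \eqref{eq:stieltjes} is at least $\omega_1$, so $\im\dot z_j>0$. Then $z_j$ was in the lower half-plane just before $\omega_1$, a contradiction.
\end{proof}

\section{Real roots of $D_n(\omega)$}\label{sec:roots}

It remains to prove the `only if' part of Theorem~\ref{thm:main}. For $\eps=0$ and $n=2N+1$ we use \cite[Section 3.2]{CDHI}: when $\alpha=\beta=0$, the real function $D_n$ satisfies
\[
\omega^{2N(N+1)+1}D_n(\omega)=C\sin\omega+\OO(\omega^{-1}),\qquad C\ne0,
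\]
so it has real roots. By \eqref{eq:sym}, the remaining cases follow from the next result. As in the study of complex roots in \cite[Section 5]{CDHI}, the roots come from a balance between two consecutive contributions to Heine's integral. Here we let $\beta$ grow with $\omega$, so that the balance occurs on the real line.

\begin{proposition}
Let $n\ge2$, and put $g=1$ for even $n$ and $g=2$ for odd $n$. For every $\eps>2g$ there are arbitrarily large $\beta$ such that $D_n^{(\beta+\eps,\beta)}$ has a positive root.
\end{proposition}

\begin{proof}
Put $\delta=\beta/(2\omega)$. We work in the regime $\beta\to\infty$, $\delta\to0$. The substitution $x=\pm1+2\ii\delta v$ gives
\[
w_{\beta+\eps,\beta}(x)=(1-x)^\eps(\mp4\ii\delta)^\beta\ee^{\pm\ii\omega}\ee^{\beta\varphi_\pm(v)},\qquad
\varphi_\pm(v)=\log v-v+\log(1\pm\ii\delta v).
\]
The function $\varphi_\pm$ has a critical point $v_\pm=1+\nu_\pm$, analytic in $\delta$, with $\nu_\pm=\OO(\delta)$ and $v_-=\bar v_+$. For $\tau>-1$,
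\begin{equation}\label{eq:phase}
\varphi_\pm\big(v_\pm(1+\tau)\big)-\varphi_\pm(v_\pm)=[\log(1+\tau)-\tau]+[\log(1+\nu_\pm\tau)-\nu_\pm\tau].
\end{equation}
The real part of the second bracket is at most $\min(|\nu_\pm\tau|^2/2,\,2|\nu_\pm\tau|)$. Hence, for small $\delta$, the real part of \eqref{eq:phase} is at most $\frac12[\log(1+\tau)-\tau]$.

In Heine's formula
\[
D_n=\frac1{n!}\int_{[-1,1]^n}\prod_{j<k}(x_j-x_k)^2\prod_jw_{\beta+\eps,\beta}(x_j)\dd x_j ,
\]
deform each interval into the two rays $x=\pm1+2\ii\delta v_\pm(1+\tau)$, $\tau>-1$. This gives $D_n=\sum_{k=0}^nZ_k$, where $Z_k$ collects the terms with $k$ variables on the left ray and $l=n-k$ on the right one.

Rescale each $\tau$ by $\beta^{-1/2}$. Differences of variables on opposite rays tend to $\pm2$, and those on the same ray are of size $\delta\beta^{-1/2}$. By \eqref{eq:phase} and dominated convergence,
\[
Z_k=Z_k^0\,(1+o(1)),\qquad Z_k^0=C_k\,\Phi_-^k\,(\delta^\eps\Phi_+)^l\Big(\frac{\delta^2}\beta\Big)^{[k(k-1)+l(l-1)]/2},
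\]
where
\[
\Phi_\pm=\delta\beta^{-1/2}(\mp4\ii\delta)^\beta\ee^{\pm\ii\omega+\beta\varphi_\pm(v_\pm)}.
\]
The constant $C_k$ depends only on $k$, $n$ and $\eps$. It is nonzero, being a nonzero multiple of a product of integrals of squared Vandermonde determinants against Gaussians. Consequently, with constants $c_k\neq0$,
\begin{equation}\label{eq:ratio}
\frac{Z_{k+1}^0}{Z_k^0}=c_k\,\delta^{-\eps}\Big(\frac{\delta^2}\beta\Big)^{2k-n+1}\ee^{-\ii\psi},\qquad
\psi=2\omega-\pi\beta+2\beta\im\varphi_+(v_+).
\end{equation}
We have $\psi=\beta X(\delta)/\delta$, where $X$ is real analytic and $X(0)=1$.

Let $k_0=\lceil n/2\rceil$, so that $k_0<n$ and $2k_0-n+1=g$. Put $R=\delta^{2g-\eps}\beta^{-g}$ and $R_0=1/|c_{k_0}|$, and restrict $R$ to $[R_0/2,2R_0]$. Since $\eps>2g$, we then have $\beta=R^{-1/g}\delta^{2-\eps/g}\to\infty$ as $\delta\to0$. By \eqref{eq:ratio}, all terms other than $Z_{k_0}$ and $Z_{k_0+1}$ are negligible, and
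\begin{equation}\label{eq:final}
\frac{D_n}{Z_{k_0}^0}=1+c_{k_0}R\,\ee^{-\ii\psi}+o(1),\qquad\delta\to0,
\end{equation}
uniformly in $R$.

For fixed $R$, the function $\psi=R^{-1/g}\delta^{1-\eps/g}X(\delta)$ is strictly decreasing for small $\delta$ and tends to $\infty$ as $\delta\to0$. We may therefore use $(R,\psi)$, with $\psi$ large, as continuous coordinates in place of $(\beta,\omega)$.

Choose $\psi_j\to\infty$ with $c_{k_0}\ee^{-\ii\psi_j}<0$. On the boundary of the rectangle $[R_0/2,2R_0]\times[\psi_j-1,\psi_j+1]$, the function $1+c_{k_0}R\,\ee^{-\ii\psi}$ has winding number $\pm1$ and is bounded away from zero, uniformly in $j$. By \eqref{eq:final}, $D_n$ vanishes at some point of this rectangle for all large $j$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
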